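\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V_h}
\newcommand{\K}{\mathcal K}
\newcommand{\Ph}{\mathcal P_h}
\newcommand{\G}{\mathcal G_h}
\newcommand{\Oh}{\mathcal O}
\newcommand{\n}{\mathbf n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gh}{\nabla_{g_h}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal Gradient Recovery on Surfaces with Inexact Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

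\begin{document}
\maketitle

\begin{abstract}
We study gradient recovery for linear finite elements on a triangulation whose vertices lie within a distance $\delta$ of an unknown closed $C^k$ surface, $k\ge3$. For exact vertices and quasi-uniform $\Oh(h^{2\sigma})$ irregular meshes, Dong and Guo proved that parametric polynomial preserving recovery (PPPR) has error $\Oh(h^{1+\min\{1,\sigma\}})$. We construct a corrected PPPR with error $\Oh(h^2+\delta^{1-1/k})$ for $H^3$ solutions. It needs a maximum angle condition and a small deviation of the normals, but neither mesh structure nor quasi-uniformity. A matching lower bound holds for every recovery method and every such mesh with $\Oh(h^{-2})$ vertices. For the unmodified PPPR we identify the leading error caused by inexact vertices. It is normal to the surface, and the tangential component keeps the order of Dong and Guo under arbitrary $\Oh(h^2)$ deviations. This yields asymptotically exact \textit{a posteriori} error estimators.

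\medskip
\noindent{\bf AMS subject classifications.} Primary 65N30, 65N15; Secondary 65N50, 65D25

\medskip
\noindent{\bf Key words.} Gradient recovery, surface finite elements, superconvergence, inexact vertices, unstructured meshes, lower bounds.
\end{abstract}

\section{Introduction}
Finite element methods for partial differential equations on surfaces go back to Dziuk \cite{Dziuk}. Gradient recovery postprocesses a finite element solution to obtain a more accurate gradient. In the plane, the standard schemes are the patch recovery of Zienkiewicz and Zhu \cite{ZZ} and the polynomial preserving recovery (PPR) of Zhang and Naga \cite{NZ,ZN}. Wei, Chen and Huang \cite{WCH} carried several planar schemes over to surfaces, using exact normals and exact vertices. They asked whether exact geometric information can be dispensed with, and whether the superconvergence rates survive when the vertices are only within $\Oh(h^2)$ of the surface.

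Dong and Guo \cite{DG} removed the need for exact normals by introducing parametric polynomial preserving recovery (PPPR). Their main result \cite[Theorem 5.3]{DG} for the Laplace--Beltrami equation is
\begin{equation}\label{eq:DG}
\norm{T_h\nabla_gu-G_hu_h}_{0,\M_h}=\Oh\bigl(h^{1+\min\{1,\sigma\}}\bigr).
\end{equation}
Here $G_h$ is the PPPR operator, and $T_h$ transports functions from the surface $\M$ to the mesh $\M_h$. The theorem assumes that $u\in W^{3,\infty}$, that the vertices lie on $\M$, and that the mesh is shape regular, quasi-uniform and $\Oh(h^{2\sigma})$ irregular. Its authors expected superconvergence to persist for inexact vertices. The closest later work is that of Dong, Guo and Guo \cite{DGG}. They found numerical counterexamples, and proved superconvergence for $\Oh(h^2)$ deviations under an additional condition called geometric supercloseness. Concretely, they assume that each edge vector differs by $\Oh(h^3)$ from the corresponding edge of the mesh with projected vertices.

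We determine what can be recovered when the vertex deviations are only known to be at most $\delta$ and the mesh has no structure. Let $\M$ be of class $C^k$, $k\ge 3$. Our main result, Theorem \ref{thm:main}, constructs a recovered gradient $\G$ with
\begin{equation}\label{eq:intro}
\norm{T_h\nabla_gu-\G}_{0,\M_h}\lesssim\bigl(h^2+\delta^{1-1/k}\bigr)\norm{u}_{3,\M}.
\end{equation}
For $\delta=0$ this gives the full order two in place of \eqref{eq:DG}, with less regularity and with only a maximum angle condition on the triangles. Theorem \ref{thm:lower} shows that no recovery method improves on \eqref{eq:intro}, uniformly over surfaces with bounded $C^k$ norm, on any mesh with $\Oh(h^{-2})$ vertices. For the $C^3$ surfaces of \cite{DG,DGG} and quasi-uniform meshes, an error $o(h)$ can therefore be guaranteed exactly when $\delta=o(h^{3/2})$, and the best order for $\delta\simeq h^2$ is $h^{4/3}$.

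Computing $\G$ takes $\Oh(|\log h|)$ further solves with the original stiffness matrix. We also prove two results that need no further solve. First, PPPR on patches of radius $\simeq h^{2/3}$ attains the order $h^{4/3}$ just mentioned (Theorem \ref{thm:wide}). Second, the tangential component of the \emph{unmodified} PPPR satisfies \eqref{eq:DG} for arbitrary $\Oh(h^2)$ deviations, and the remaining normal error has an explicit form (Theorem \ref{thm:pppr}). Thus the second question of \cite{WCH} has a positive answer for the tangential component. For the full vector the answer is negative for every method, in the uniform sense above, as soon as $\sigma>1-2/k$.

Several ingredients are known. The cancellation on approximate parallelograms is that of Bank and Xu \cite{BX1}. Large patches and smoothing were used on unstructured planar meshes in \cite{Wang,HSWW,BX2}; see \cite{LSZ} for recent work. Defect iterations with quadratic reconstructions appear in \cite{FHM,GYS}. Normal estimation by local polynomials is analyzed in \cite{CP,AL}, and our lower bound adapts the two-hypothesis argument familiar from such estimation problems. The quadratic dependence of the metric error on the normal error is classical \cite{Dziuk,HPW} and is also used in \cite{DGG}. Tangential and normal errors of tensor finite elements are treated separately in \cite{HP}.

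Section \ref{sec:back} recalls the geometric background, and Section \ref{sec:spaces} treats meshes with inexact vertices. The algorithms are given in Section \ref{sec:alg} and analyzed in Section \ref{sec:analysis}. Section \ref{sec:lower} proves the lower bound, and Section \ref{sec:est} discusses error estimators.

\section{Background}\label{sec:back}
Let $\M\subset\R^3$ be a closed connected surface of class $C^k$, $k\ge3$, with induced metric $g$. In a tubular neighborhood, the signed distance $d$ is of class $C^k$. The normal $\n=\nabla d$ and the closest point projection $\Pi(x)=x-d(x)\n(x)$ are of class $C^{k-1}$, and
\begin{equation}\label{eq:DPi}
D\Pi=\Id-\n\otimes\n-d\,D^2d .
\end{equation}

Let $\phi$ be a unit vector, and let $\mathbf r(y)=z+y+s(y)\phi$, $y\in\phi^\perp$, parametrize a part of $\M$. With $\bar u=u\circ\mathbf r$, the surface gradient is
\begin{equation}\label{eq:F}
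(\nabla_gu)\circ\mathbf r=F(\nabla\bar u,\nabla s),\qquad
F(a,b)=a+\frac{a\cdot b}{1+|b|^2}(\phi-b)\quad(a,b\in\phi^\perp).
\end{equation}
The vector $F(a,b)$ is the orthogonal projection of $a$ onto the plane with normal $\phi-b$. We have
\begin{equation}\label{eq:Fexp}
|F(a,b)|\le|a|,\qquad |F(a,b)-a-(a\cdot b)\phi|\le|a||b|^2 .
\end{equation}

The model problem is the Laplace--Beltrami equation. Given $f\in H^1(\M)$ with mean zero, let $u$ be the function with mean zero such that
\begin{equation}\label{eq:pde}
A(u,v):=\int_\M\nabla_gu\cdot\nabla_gv=\int_\M fv\qquad\text{for all }v\in H^1(\M).
\end{equation}
We write $\norm{\cdot}_m$ for $H^m$ norms and $\norm{\cdot}_{m,\infty}$ for $W^{m,\infty}$ norms, and omit the domain if it is $\M$ or $\M_h$. Since $g$ is of class $C^2$, elliptic regularity \cite[Theorems 8.8 and 8.10]{GT} gives $\norm u_{m+2}\simeq\norm f_m$ for $m=0,1$.

The constants in $\lesssim$, $\simeq$ and $\Oh(\cdot)$ depend on $\M$ only through $k$ and bounds for its reach, local $C^k$ graph norms, area and Poincar\'e constant. In particular, they are uniform under $C^k$-small perturbations of $\M$. They may also depend on the angle $\alpha$ below, and on shape regularity and quasi-uniformity where these are assumed.

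\section{Function Spaces on Discretized Manifolds with Inexact Vertices}\label{sec:spaces}
Let $\M_h$ be a closed conforming triangulated surface in the tubular neighborhood of $\M$, with metric $g_h$. Table \ref{tab} lists the notation.

\begin{table}[ht]
\centering
\caption{Notation}\label{tab}
\smallskip
\begin{tabular}{ll}
\hline
$x_i$; $z_i$, $d_i$, $\n_i$ & vertices; $\Pi(x_i)$, $d(x_i)$, $\n(x_i)$\\
$i(\tau)$ & index of a vertex at which the triangle $\tau$ has its largest angle\\
$\n_h$, $\Ph$ & unit normal of the triangles, and $\Id-\n_h\otimes\n_h$\\
$\V$, $\lambda_i$, $I_h$ & continuous piecewise linear functions, nodal basis, interpolation\\
$m_i$ & $\int_{\M_h}\lambda_i$\\
$T_hv$, $u_I$ & $v\circ\Pi|_{\M_h}$, and $I_hT_hu$\\
\hline
\end{tabular}
\end{table}

The following assumption is in force throughout.

\begin{assumption}\label{ass}
The map $\Pi:\M_h\to\M$ is bijective. All triangles have diameter at most $h$ and angles at most $\alpha<\pi$. Moreover,
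\[
|d_i|\le\delta\ \text{ for all }i,\qquad |\n_h-\n|\le\theta\ \text{ on }\M_h,
\]
where $h\le\theta$ and $\delta+\theta\le c_0$ for a sufficiently small constant $c_0$.
\end{assumption}

\begin{remark}\label{rem:theta}
We have $\Ph\n=\gh d=\gh I_hd+\Oh(h)$. Hence one can take $\theta\simeq h$ for exact vertices, and $\theta\simeq h+\delta/h$ for shape regular quasi-uniform meshes. For the latter, the size restriction allows all $\delta\le ch$ with $c$ small. Zero sets of piecewise linear interpolants of a smooth level set function give examples with $\delta\lesssim h^2$ and $\theta\lesssim h$. They need not be shape regular, but they can be triangulated with a maximum angle bound \cite{ORX}.
\end{remark}

Let $f_h$ be $T_hf$ minus its mean. The finite element solution $u_h\in\V$ has mean zero and satisfies
\begin{equation}\label{eq:fem}
A_h(u_h,v):=\int_{\M_h}\gh u_h\cdot\gh v=\int_{\M_h}f_hv\qquad\text{for all }v\in\V .
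\end{equation}
On each triangle $\tau$,
\begin{equation}\label{eq:interp}
\begin{gathered}
\norm{\nabla I_hv}_{0,\infty,\tau}\lesssim\norm{\nabla v}_{0,\infty,\tau},\qquad
\norm{\nabla(v-I_hv)}_{0,\infty,\tau}\lesssim h|v|_{2,\infty,\tau},\\
\norm{v-I_hv}_{0,\tau}+h\norm{\nabla(v-I_hv)}_{0,\tau}\lesssim h^2|v|_{2,\tau}.
\end{gathered}
\end{equation}
The first estimate holds because the angle at $x_{i(\tau)}$ lies in $[\pi/3,\alpha]$, and it implies the second. The third is the maximum angle theorem of \cite{BA}.

We next introduce local coordinates. Let $\phi_i$ be a unit vector with $|\phi_i-\n_i|\le\beta$. We say that the parameter plane $\Omega_i=\phi_i^\perp$ has \emph{tilt} $\beta$, and write $Q_i$ for the orthogonal projection onto it. Let $\rho\ge h$ be a radius. All tilts and radii used below are small when $c_0$ is. Near $z_i$, the surface is a graph
\[
\mathbf r_i(y)=z_i+y+s_i(y)\phi_i,\qquad s_i(0)=0,\quad\norm{s_i}_{C^k}\lesssim1,\quad|\nabla s_i(y)|\lesssim\beta+|y| .
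\]
On $\M_h$ we have $|d|\lesssim\delta+h^2$ and $|\gh d|\le\theta$. By \eqref{eq:DPi}, the map $\Pi|_{\M_h}$ is uniformly bi-Lipschitz. Its inverse is $\Pi^{-1}(z)=z+\hat d(z)\n(z)$, where $\hat d$ has Lipschitz constant $\Oh(\theta)$. Thus $y\mapsto Q_i(\Pi^{-1}(\mathbf r_i(y))-x_i)$ is a small Lipschitz perturbation of the identity, and near $x_i$ the mesh is a graph of small slope over $x_i+\Omega_i$. Let $\K_i$ be the part of this graph over $|y|\le2\rho$. Put $B_\rho(x_i)=\{j:|x_j-x_i|\le\rho\}$, and for $j\in B_\rho(x_i)$ write
\[
y_j=Q_i(x_j-x_i),\qquad t_j=\phi_i\cdot(x_j-x_i),\qquad y_j^*=Q_i(z_j-z_i).
\]
Then $|y_j|\simeq|x_j-x_i|$ and $|d_j-d_i|\lesssim\theta|y_j|$.

The element mass matrix shows that, for $w\in\V$,
\begin{equation}\label{eq:mass}
\norm w_0^2\simeq\sum_im_iw(x_i)^2,\qquad\sum_{j\in B_\rho(x_i)}m_jw(x_j)^2\lesssim\norm w_{0,\K_i}^2 .
\end{equation}
Set $\bar u_i=u\circ\mathbf r_i$ and $U_i=\rho^{-1}\norm{\bar u_i}_{3,\{|y|\le4\rho\}}$. The vertices in a ball of radius $C\rho$ have total weight $\sum m_j\lesssim\rho^2$. Interchanging summation and integration therefore gives
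\begin{equation}\label{eq:overlap}
\sum_im_i\rho^{-2}\norm v_{0,\K_i}^2\lesssim\norm v_0^2\quad(v\in L^2(\M_h)),\qquad\sum_im_iU_i^2\lesssim\norm u_3^2 .
\end{equation}
The local errors will be measured by
\[
\eps(\rho,\beta)=\rho^2+\delta+\beta(\beta+\theta).
\]

\begin{lemma}\label{lem:nodal}
For $j\in B_\rho(x_i)$,
\[
|y_j^*-y_j|+|t_j-s_i(y_j)-(d_j-d_i)|\lesssim(\delta+\beta\theta)|y_j|,\qquad|t_j-s_i(y_j)|\lesssim\delta .
\]
\end{lemma}
\begin{proof}
We have $z_j-z_i=y_j^*+s_i(y_j^*)\phi_i$ and
\[
(x_j-x_i)-(z_j-z_i)=(d_j-d_i)\phi_i+(d_j-d_i)(\n_i-\phi_i)+d_j(\n_j-\n_i).
\]
The last two terms are $\Oh((\beta\theta+\delta)|y_j|)$. Take the components in $\Omega_i$ and along $\phi_i$, and use that $s_i$ is Lipschitz. This proves the first estimate. The second follows in the same way, since the left-hand side has length at most $2\delta$.
\end{proof}

To compare variational forms we use the lift
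\[
\Lambda=\Pi\circ I_h\Pi:\M_h\to\M ,
\]
which passes through the triangulation with vertices $z_i$. Unlike $\Pi$, it produces no error of order $h\theta$ on thin triangles. Given a triangle $\tau$ and a plane $\Omega_i$ of tilt $\beta$ at $i=i(\tau)$, let $\tilde\tau=Q_i(\tau-x_i)$. We identify functions on $\tau$ and on $\tilde\tau$ by this projection, which changes the metric by a factor $1+\Oh((\theta+\beta)^2)$.

\begin{lemma}\label{lem:lift}
The map $\Lambda$ is a uniformly bi-Lipschitz bijection, and $\norm{v\circ\Lambda-T_hv}_0\lesssim h^2\norm v_1$ for $v\in H^1(\M)$. On $\tilde\tau$ we have $\Lambda=\mathbf r_i\circ\Phi$, where
\begin{equation}\label{eq:Phi}
\Phi(0)=0,\qquad|D\Phi-\Id|\lesssim\eps(h,\beta).
\end{equation}
\end{lemma}
\begin{proof}
The map $\zeta=I_h\Pi-\Pi$ satisfies $|\zeta|\lesssim h^2$ and $|\gh\zeta|\lesssim h$. For $0\le t\le1$ let $\Lambda_t=\Pi\circ(\Pi+t\zeta)$. Then $\Lambda_t\circ\Pi^{-1}$ differs from the identity of $\M$ by $\Oh(h)$ in the Lipschitz norm. It is therefore injective and uniformly bi-Lipschitz, and it is onto by invariance of domain. Integrating $\partial_t(v\circ\Lambda_t)$ over $[0,1]$ gives the $L^2$ estimate.

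On $\tilde\tau$, write $I_h\Pi(y)=z_i+Zy$ with $Z$ linear. For the two edges $y_j$ issuing from $0$ we have $Zy_j=z_j-z_i$. Hence $Q_iZy_j=y_j^*$ and $|\n_i\cdot Zy_j|\lesssim|y_j|^2$. The sine of the angle between these edges is bounded below, so Lemma \ref{lem:nodal} gives
\[
|Z|\lesssim1,\qquad Q_iZ=\Id+\Oh(\delta+\beta\theta),\qquad|Z^\top\n_i|\lesssim h .
\]
On the triangle $z_i+Z\tilde\tau$ we have $|d|\lesssim h^2$ and $|\n-\n_i|\lesssim h$. Since $\Phi(y)=Q_i(\Pi(z_i+Zy)-z_i)$, formula \eqref{eq:DPi} yields
\[
D\Phi=Q_iZ-(Q_i\n)\otimes(Z^\top\n)+\Oh(h^2)=\Id+\Oh\bigl(\delta+\beta\theta+(\beta+h)h\bigr).\qedhere
\]
\end{proof}

Attach such a plane to every triangle. For piecewise $H^1$ functions define
\begin{equation}\label{eq:forms}
\tilde A(w,v)=\sum_\tau\int_{\tilde\tau}\nabla w\cdot\nabla v,\qquad
\tilde\ell(v)=\sum_\tau\int_{\tilde\tau}f_h\,(v-\langle v\rangle),\qquad
\langle v\rangle=\frac{\sum_\tau\int_{\tilde\tau}v}{\sum_\tau|\tilde\tau|}.
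\end{equation}
If each triangle is given its own plane, then the tilt is $\theta$ and these are the two sides of \eqref{eq:fem}. In that case $\eps(h,\theta)\simeq\delta+\theta^2$.

\begin{lemma}\label{lem:forms}
For $v,w\in H^1(\M)$,
\begin{align*}
|\tilde A(w\circ\Lambda,v\circ\Lambda)-A(w,v)|&\lesssim\eps(h,\beta)\norm{\nabla_gw}_0\norm{\nabla_gv}_0,\\
\Bigl|\tilde\ell(v\circ\Lambda)-\int_\M fv\Bigr|&\lesssim\eps(h,\beta)\norm f_1\norm{\nabla_gv}_0 .
\end{align*}
In particular,
\begin{equation}\label{eq:residual}
|\tilde\ell(v)-\tilde A(u\circ\Lambda,v)|\lesssim\eps(h,\beta)\norm u_3\norm{\gh v}_0\qquad\text{for all }v\in\V .
\end{equation}
\end{lemma}
\begin{proof}
The pullback of $g$ to $\tilde\tau$ is $D\Phi^\top(\Id+\nabla s_i\otimes\nabla s_i)D\Phi=\Id+\Oh(\eps(h,\beta))$. This gives the first estimate. The second is unchanged by adding a constant to $v$, so assume $\langle v\circ\Lambda\rangle=0$. Then $\norm v_0\lesssim\norm{\nabla_gv}_0$, and $f_h$ may be replaced by $T_hf$. Replacing $T_hf$ by $f\circ\Lambda$ costs $\Oh(h^2\norm f_1\norm v_0)$. Changing the area element costs $\Oh(\eps(h,\beta)\norm f_0\norm v_0)$.
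\end{proof}

\begin{lemma}\label{lem:taylor}
Let $\eps=\eps(\rho,\beta)$. For each $i$ there is a quadratic polynomial $q_i$ on $\Omega_i$ such that
\begin{gather}
|\nabla\bar u_i(0)|+|D^2q_i|\lesssim U_i,\qquad|\nabla q_i(0)-\nabla\bar u_i(0)|\lesssim\rho^2U_i,\label{eq:q1}\\
|u(z_j)-q_i(y_j)|\lesssim\rho\,\eps\,U_i\qquad\text{for }j\in B_\rho(x_i),\label{eq:q2}\\
|\nabla(u\circ\Lambda-q_i)|\lesssim\eps\,U_i\qquad\text{on }\tilde\tau\text{ whenever }i(\tau)=i.\label{eq:q3}
\end{gather}
If $u\in W^{2,\infty}(\M)$, then also $|D^2q_i|\lesssim\norm u_{2,\infty}$.
\end{lemma}
\begin{proof}
Let $q_i$ be the averaged Taylor polynomial of degree two of $\bar u_i$ on the disc $|y|\le4\rho$. Its Hessian is an average of $D^2\bar u_i$ with a weight of size $\Oh(\rho^{-2})$. The Bramble--Hilbert lemma and the scaled embedding $H^3\subset W^{1,\infty}$ \cite[Chapter 4]{BS} give, on this disc,
\[
|\bar u_i-q_i|+\rho|\nabla(\bar u_i-q_i)|\lesssim\rho^3U_i,\qquad|\nabla\bar u_i|+|D^2q_i|\lesssim U_i .
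\]
This proves \eqref{eq:q1}. Since $u(z_j)=\bar u_i(y_j^*)$, Lemma \ref{lem:nodal} gives \eqref{eq:q2}. Finally, \eqref{eq:q3} follows from \eqref{eq:Phi} and
\[
\nabla(\bar u_i\circ\Phi-q_i)=(D\Phi^\top-\Id)(\nabla\bar u_i)\circ\Phi+(\nabla\bar u_i-\nabla q_i)\circ\Phi+D^2q_i\,(\Phi(y)-y).\qedhere
\]
\end{proof}

On shape regular meshes, \eqref{eq:Phi} and \eqref{eq:q3} hold for every vertex $x_i$ of $\tau$, with the same proofs.

\section{Parametric Polynomial Preserving Recovery and Its Correction}\label{sec:alg}
For nodal data $w=(w_j)$, let $p_i[w]$ be the polynomial on $\Omega_i$ that minimizes
\begin{equation}\label{eq:ls}
\sum_{j\in B_\rho(x_i)}m_j|p(y_j)-w_j|^2 .
\end{equation}
The degree is two unless stated otherwise. The weights make the rank condition automatic on large enough patches.

\begin{lemma}\label{lem:fit}
There is a constant $L_0$ such that, for $\rho\ge L_0h$ and degrees at most $k-1$, the fit is unique, reproduces polynomials of its degree, and satisfies
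\begin{equation}\label{eq:stab}
\rho|\nabla p_i[w](0)|+\rho^2|D^2p_i[w](0)|\lesssim\rho^{-1}\Bigl(\sum_{j\in B_\rho(x_i)}m_jw_j^2\Bigr)^{1/2}\lesssim\max_{j\in B_\rho(x_i)}|w_j| .
\end{equation}
\end{lemma}
\begin{proof}
Let $p$ be a polynomial of the given degree with $\max_{|y|\le\rho}|p|=1$. By scaling and equivalence of norms, $|p|\ge c$ on a disc of radius $c\rho$ inside $|y|\le\rho/2$, where $c>0$ depends only on $k$. If $h\le c\rho/2$, every projected triangle meeting the concentric disc of half that radius has its vertices in the first disc. These vertices belong to $B_\rho(x_i)$ and have total weight $\gtrsim\rho^2$. Hence $\sum_jm_jp(y_j)^2\gtrsim\rho^2$. The fit is an orthogonal projection, so $\sum_jm_jp_i[w](y_j)^2\le\sum_jm_jw_j^2$. Inverse estimates for polynomials complete the proof.
\end{proof}

\begin{algo}[PPPR with patch radius $\rho$]\label{alg:1}
Given $w\in\V$, do the following at each vertex.
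\begin{itemize}
\item[(1)] Let $\phi_i$ be a normalized average of face normals in the patch. Its tilt is $\beta\lesssim\theta+\rho$.
\item[(2)] Compute the quadratic fits $p_i[t]$ of the heights and $p_i[w]$ of the data.
\item[(3)] Set $G_hw(x_i)=F(\nabla p_i[w](0),\nabla p_i[t](0))$, with $F$ as in \eqref{eq:F}.
\end{itemize}
These values define $G_hw\in\V^3$.
\end{algo}

By the \emph{unmodified PPPR} we mean the operator of \cite{DG} on a shape regular quasi-uniform mesh. It is Algorithm \ref{alg:1} with unit weights and patches of radius $\rho\simeq h$, possibly with the central value held fixed. For this operator we assume, as \cite{DG} does on the basis of \cite{NZ}, that the planar fits are uniformly bounded: $|\nabla p_i[w](0)|\lesssim h^{-1}\max_j|w_j|$. This is the gradient part of \eqref{eq:stab}, and it is the only part we use for that operator.

The second algorithm fits the geometry and the solution on different scales. It also removes from $u_h$ the errors caused by irregular and tilted triangles.

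\begin{algo}[Corrected PPPR]\label{alg:2}
The input is $\M_h$, $f_h$, $u_h$, the numbers $\delta$ and $k$, and a constant $L\ge L_0$.
\begin{itemize}
\item[(1)] At each vertex let $\phi_i^0$ be the normal of an adjacent triangle. Over $(\phi_i^0)^\perp$, fit the heights by \eqref{eq:ls} with degree $k-1$ and radius $H=\max\{L_0h,\delta^{1/k}\}$. Let $b_i$ be the gradient of the fit at $0$, and set $\phi_i=(\phi_i^0-b_i)/|\phi_i^0-b_i|$.
\item[(2)] From now on use the planes $\Omega_i=\phi_i^\perp$, both in \eqref{eq:forms} and in quadratic fits of radius $\rho=Lh$. For $w\in\V$ define
\[
E_hw|_{\tilde\tau}=(\Id-I_h)\,p_{i(\tau)}[w],\qquad\bar G_hw=\sum_i\nabla p_i[w](0)\,\lambda_i .
\]
\item[(3)] Set $w^0=u_h$ and $J=\lceil2\log_2(1/h)\rceil$. For $0\le\nu<J$, find $w^{\nu+1}\in\V$ with mean zero such that
\begin{equation}\label{eq:iter}
A_h(w^{\nu+1}-w^\nu,v)=\tilde\ell(v)-\tilde A(w^\nu+E_hw^\nu,v)\qquad\text{for all }v\in\V .
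\end{equation}
\item[(4)] Return $\G=\bar G_hw^J$.
\end{itemize}
\end{algo}

The right-hand side of \eqref{eq:iter} vanishes for constant $v$, so each step is solvable. Neither algorithm uses a point or a normal of $\M$.

\section{Superconvergence Analysis}\label{sec:analysis}
We first prove boundedness and consistency of the recovery operators.

\begin{lemma}\label{lem:bound}
For $w\in\V$,
\[
\norm{G_hw}_0+\norm{\bar G_hw}_0\lesssim\min\{\norm{\gh w}_0,\ \rho^{-1}\norm w_0\},\qquad
\tilde A(E_hw,E_hw)^{1/2}\lesssim\frac h\rho\norm{\gh w}_0 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:stab} and \eqref{eq:mass}, for every constant $c$,
\[
|\nabla p_i[w](0)|+\rho|D^2p_i[w]|\lesssim\rho^{-2}\norm{w-c}_{0,\K_i}.
\]
We may take $c=0$, or choose $c$ so that $\norm{w-c}_{0,\K_i}\lesssim\rho\norm{\gh w}_{0,\K_i}$. By \eqref{eq:Fexp}, $|G_hw(x_i)|\le|\nabla p_i[w](0)|$. By \eqref{eq:interp}, $|\nabla E_hw|\lesssim h|D^2p_{i(\tau)}[w]|$ on $\tilde\tau$. The triangles with $i(\tau)=i$ have total area at most $3m_i$. Summing with \eqref{eq:mass} and \eqref{eq:overlap} gives the claims.
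\end{proof}

\begin{lemma}\label{lem:cons}
{\rm(a)} For Algorithm \ref{alg:1}, let $\gamma_i=\nabla p_i[d](0)$ be the planar recovered gradient of the vertex deviations $(d_j)$, and set
\begin{equation}\label{eq:N}
\mathbf N_h=\sum_i\bigl(\nabla_gu(z_i)\cdot\gamma_i\bigr)\,\n_i\,\lambda_i .
\end{equation}
Then $|\gamma_i|\lesssim\min\{\theta,\delta/\rho\}$, and
\[
\norm{G_hu_I-T_h\nabla_gu-\mathbf N_h}_0+\norm{\Ph G_hu_I-\gh T_hu}_0\lesssim(\rho^2+\delta+\theta^2)\norm u_3 .
\]
{\rm(b)} For planes of tilt $\beta$ and $\eps=\eps(\rho,\beta)$,
\[
\norm{\bar G_hu_I-T_h\nabla_gu}_0\lesssim(\beta+\eps)\norm u_3,\qquad\norm{\Ph\bar G_hu_I-\gh T_hu}_0\lesssim\eps\norm u_3 .
\]
\end{lemma}
\begin{proof}
In case (a), take $\beta\simeq\theta+\rho$, so that $\eps=\eps(\rho,\beta)\simeq\rho^2+\delta+\theta^2$. In both cases put $a=\nabla\bar u_i(0)$ and $b=\nabla s_i(0)$. Then $\nabla_gu(z_i)=F(a,b)$, $|a|\lesssim U_i$ and $|b|\lesssim\beta$. Polynomial reproduction, \eqref{eq:stab}, \eqref{eq:q1} and \eqref{eq:q2} give
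\begin{equation}\label{eq:a}
\nabla p_i[u_I](0)=a+\Oh(\eps U_i).
\end{equation}

For (a), the bound on $\gamma_i$ follows by applying \eqref{eq:stab} to $d_j-d_i$. The function $s_i$ differs from its quadratic Taylor polynomial by $\Oh(\rho^3)$. Lemma \ref{lem:nodal} therefore gives
\[
\nabla p_i[t](0)=b+\gamma_i+\Oh(\eps).
\]
Since $|b|^2+|\gamma_i|^2\lesssim\eps$, it follows from \eqref{eq:Fexp} and \eqref{eq:a} that
\[
G_hu_I(x_i)-\nabla_gu(z_i)=(a\cdot\gamma_i)\phi_i+\Oh(\eps U_i)=(\nabla_gu(z_i)\cdot\gamma_i)\n_i+\Oh(\eps U_i).
\]
For (b), the same two formulas give
\[
\bar G_hu_I(x_i)-\nabla_gu(z_i)=-(a\cdot b)\n_i+\Oh(\eps U_i).
\]
On each triangle containing $x_i$ we have $|\Ph\n_i|\le\theta$. Thus $\Ph$ reduces the leading term to $\Oh(\eps U_i)$ in both cases. Now sum with \eqref{eq:mass} and \eqref{eq:overlap}, and use
\[
\norm{(\Id-I_h)T_h\nabla_gu}_0\lesssim h^2\norm u_3,\qquad\norm{\gh T_hu-\Ph T_h\nabla_gu}_0\lesssim(\delta+h^2)\norm u_1 .
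\]
These last estimates follow from \eqref{eq:interp} and \eqref{eq:DPi}, since $\nabla_gu\in H^2(\M)^3$ and $\Pi\in C^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Fix a sufficiently large constant $L$, and let Assumption \ref{ass} hold with $c_0$ sufficiently small. If $u\in H^3(\M)$ solves \eqref{eq:pde}, then the output of Algorithm \ref{alg:2} satisfies
\begin{align}
\norm{T_h\nabla_gu-\G}_0&\lesssim\bigl(h^2+\delta^{1-1/k}\bigr)\norm u_3,\label{eq:main1}\\
\norm{\gh T_hu-\Ph\G}_0&\lesssim\bigl(h^2+\delta+\theta\delta^{1-1/k}\bigr)\norm u_3 .\label{eq:main2}
\end{align}
In particular, the tangential error \eqref{eq:main2} is $\Oh(h^2)$ whenever $\delta\lesssim h^2$ and $\theta\lesssim h$.
\end{theorem}
\begin{proof}
\emph{The planes.} In step (1), Lemma \ref{lem:nodal} shows that the heights differ by $\Oh(\delta+H^k)$ from the Taylor polynomial of $s_i$ of degree $k-1$. Lemma \ref{lem:fit} gives $|b_i-\nabla s_i(0)|\lesssim\delta/H+H^{k-1}$. Thus the new planes have tilt
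\[
\beta\lesssim h^2+\delta^{1-1/k},
\]
with a constant independent of $L$. Since $\beta^2\lesssim h^2+\delta$, we obtain
\begin{equation}\label{eq:epsmain}
\eps:=\eps(Lh,\beta)\lesssim L^2h^2+\delta+\theta\delta^{1-1/k}.
\end{equation}

\emph{The iteration.} Let $e^\nu=w^\nu-u_I$. By \eqref{eq:iter},
\begin{equation}\label{eq:err}
\begin{aligned}
A_h(e^{\nu+1},v)={}&\bigl[A_h(e^\nu,v)-\tilde A(e^\nu,v)\bigr]-\tilde A(E_he^\nu,v)\\
&+\bigl[\tilde\ell(v)-\tilde A(u\circ\Lambda,v)\bigr]+\tilde A(u\circ\Lambda-u_I-E_hu_I,v).
\end{aligned}
\end{equation}
By the comparison of the metrics on $\tau$ and $\tilde\tau$, and by Lemma \ref{lem:bound}, the first line on the right is bounded by
\[
C_1\bigl((\theta+\beta)^2+L^{-1}\bigr)\norm{\gh e^\nu}_0\norm{\gh v}_0 ,
\]
where $C_1$ is independent of $L$. Fix $L\ge\max\{L_0,4C_1\}$, and then take $c_0$ so small that $C_1(\theta+\beta)^2\le1/4$.

The third term of \eqref{eq:err} is bounded by \eqref{eq:residual}. For the fourth, let $i=i(\tau)$. Since $I_h(u\circ\Lambda)=u_I$,
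\[
u\circ\Lambda-u_I-E_hu_I=(\Id-I_h)\bigl[(u\circ\Lambda-q_i)+(q_i-p_i[u_I])\bigr]\quad\text{on }\tilde\tau .
\]
Both differences in the bracket have gradient $\Oh(\eps U_i)$ on $\tilde\tau$. For the first this is \eqref{eq:q3}, and for the second it follows from \eqref{eq:q2} and \eqref{eq:stab}. By \eqref{eq:interp} and \eqref{eq:overlap}, the fourth term is $\Oh(\eps\norm u_3\norm{\gh v}_0)$. Taking $v=e^{\nu+1}$ gives
\[
\norm{\gh e^{\nu+1}}_0\le\tfrac12\norm{\gh e^\nu}_0+C\eps\norm u_3 .
\]
Stability of \eqref{eq:fem} and \eqref{eq:interp} give $\norm{\gh e^0}_0\lesssim\norm u_3$. As $2^{-J}\le h^2$, we conclude that $\norm{\gh e^J}_0\lesssim\eps\norm u_3$.

\emph{The recovered gradient.} Write $\G=\bar G_hu_I+\bar G_he^J$. Apply Lemma \ref{lem:cons}(b) to the first term and Lemma \ref{lem:bound} to the second, and insert \eqref{eq:epsmain}.
\end{proof}

Without the correction, larger patches still give superconvergence on unstructured meshes.

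\begin{theorem}\label{thm:wide}
Let $G_h$ be given by Algorithm \ref{alg:1} with the fits \eqref{eq:ls} and $\rho=(h^2+\delta)^{1/3}$. Then
\[
\norm{T_h\nabla_gu-G_hu_h}_0\lesssim\bigl((h^2+\delta)^{2/3}+\theta^2\bigr)\norm u_3 .
\]
\end{theorem}
\begin{proof}
Define $u_R\in\V$ by $A(u_R\circ\Lambda^{-1}-u,\,v\circ\Lambda^{-1})=0$ for all $v\in\V$, with $u_R\circ\Lambda^{-1}$ of mean zero. The map $\Lambda$ is uniformly $C^2$ on each triangle. Hence \eqref{eq:interp}, $H^2$ regularity and the Aubin--Nitsche argument give $\norm{u_R-u_I}_0\lesssim h^2\norm u_2$. Lemma \ref{lem:forms}, applied to the forms of \eqref{eq:fem} and tested with $u_h-u_R$, gives $\norm{\gh(u_h-u_R)}_0\lesssim(\delta+\theta^2)\norm u_3$. The two bounds of Lemma \ref{lem:bound} now yield
\[
\norm{G_h(u_h-u_I)}_0\lesssim(\delta+\theta^2+h^2/\rho)\norm u_3 .
\]
Combine this with Lemma \ref{lem:cons}(a), in which $\norm{\mathbf N_h}_0\lesssim(\delta/\rho)\norm u_3$.
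\end{proof}

On shape regular quasi-uniform meshes with $h^2\le\delta\le h^{3/2}$, this bound is $\Oh(\delta^{2/3})$ by Remark \ref{rem:theta}. It then agrees with \eqref{eq:main1} for $k=3$.

We turn to the unmodified PPPR. This is the only place where the structure of the mesh enters.

\begin{definition}
For an edge $e$ with endpoints $x_1,x_2$ and opposite vertices $x_3,x_4$, let $\kappa_e=|x_1+x_2-x_3-x_4|$. The \emph{parallelogram defect} of the mesh is $\mu_h=h\bigl(\sum_e\kappa_e^2\bigr)^{1/2}$.
\end{definition}

The $\Oh(h^{2\sigma})$ irregular condition of \cite{DG} says that $\kappa_e\lesssim h^2$, except at the edges of a set of triangles of total area $\Oh(h^{2\sigma})$. On a shape regular quasi-uniform mesh there are $\Oh(h^{2\sigma-2})$ such edges, each with $\kappa_e\le2h$. Hence $\mu_h\lesssim h^{1+\min\{1,\sigma\}}$. Moving the vertices by $\delta$ changes $\mu_h$ by $\Oh(\delta)$, so the condition may equally be imposed on the mesh with vertices $z_i$.

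\begin{theorem}\label{thm:pppr}
Let $\M_h$ be shape regular and quasi-uniform, let $G_h$ be the unmodified PPPR, and let $u\in H^3(\M)\cap W^{2,\infty}(\M)$. With $\mathbf N_h$ as in \eqref{eq:N},
\begin{equation}\label{eq:pppr}
\norm{G_hu_h-T_h\nabla_gu-\mathbf N_h}_0+\norm{\Ph G_hu_h-\gh T_hu}_0\lesssim(\delta+\theta^2)\norm u_3+\mu_h\norm u_{2,\infty}.
\end{equation}
If $\delta\lesssim h^2$ and the mesh is $\Oh(h^{2\sigma})$ irregular, both errors are $\Oh(h^{1+\min\{1,\sigma\}})$. In that case \eqref{eq:DG} holds if and only if $\norm{\mathbf N_h}_0=\Oh(h^{1+\min\{1,\sigma\}})$.
\end{theorem}
\begin{proof}
Put $\eps=\delta+\theta^2$ and $\psi=u\circ\Lambda-u_I$. By Lemmas \ref{lem:bound} and \ref{lem:cons}(a), it suffices to bound $\norm{\gh(u_h-u_I)}_0$ by the right-hand side of \eqref{eq:pppr}. For $v\in\V$, \eqref{eq:residual} gives
\[
A_h(u_h-u_I,v)=A_h(\psi,v)+\Oh(\eps\norm u_3\norm{\gh v}_0).
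\]
Regard each edge $e$ as a vector with a fixed orientation. The tensor $S_\tau=\sum_{e\subset\tau}e\otimes e$ is invertible on the plane of $\tau$, with $|S_\tau^{-1}|\lesssim h^{-2}$. On $\tau$ we have $\gh v=\sum_{e\subset\tau}v_e\,S_\tau^{-1}e$, where $v_e$ is the increment of $v$ along $e$. If $\tau_1,\tau_2$ denote the triangles at $e$, then
\begin{equation}\label{eq:edge}
A_h(\psi,v)=\sum_ev_e\bigl(c_e(\tau_1)+c_e(\tau_2)\bigr),\qquad c_e(\tau)=e\cdot S_\tau^{-1}\int_\tau\gh\psi .
\end{equation}

Fix $e$ and one of its endpoints $x_i$. Project $\tau_1,\tau_2$ to triangles $K_1,K_2$ in $\Omega_i$. This changes their metrics by a factor $1+\Oh(\theta^2)$. By \eqref{eq:q3} and \eqref{eq:interp}, $\nabla\psi=\nabla(q_i-I_hq_i)+\Oh(\eps U_i)$ on $K_1$ and $K_2$. Therefore
\[
c_e(\tau_l)=c(K_l)+\Oh(h\eps U_i),\qquad c(K):=Q_ie\cdot S_K^{-1}\int_K\nabla(q_i-I_Kq_i),
\]
where $I_K$ is linear interpolation on $K$.

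Let $R$ be the point reflection in the midpoint of the common edge. Since $q_i\circ R-q_i$ is affine and $S_{RK}=S_K$, we have $c(RK_2)=-c(K_2)$. The triangles $K_1$ and $RK_2$ lie on the same side of their common edge, and their third vertices are at most $\kappa_e$ apart. All triangles obtained by moving the third vertex along the segment between these two are shape regular. By scaling, the derivative of $c(K)$ with respect to that vertex is $\Oh(h|D^2q_i|)$. Consequently,
\[
|c_e(\tau_1)+c_e(\tau_2)|\lesssim h\bigl(\eps U_i+\kappa_e\norm u_{2,\infty}\bigr).
\]
Insert this in \eqref{eq:edge}. The Cauchy--Schwarz inequality, $\sum_ev_e^2\lesssim\norm{\gh v}_0^2$ and \eqref{eq:overlap} give
\[
|A_h(\psi,v)|\lesssim\bigl(\eps\norm u_3+\mu_h\norm u_{2,\infty}\bigr)\norm{\gh v}_0 .
\]
Taking $v=u_h-u_I$ proves \eqref{eq:pppr}. If $\delta\lesssim h^2$, we may take $\theta\simeq h$, and the remaining claims follow.
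\end{proof}

\begin{remark}
For exact vertices $\mathbf N_h=0$. Under the edge condition of \cite{DGG}, neighboring deviations differ by $\Oh(h^3)$, so $\mathbf N_h=\Oh(h^2)$. Theorem \ref{thm:pppr} thus gives \eqref{eq:DG} in both settings. It also shows that purely tangential $\Oh(h^2)$ displacements cause no loss, in contrast with the tangential experiment reported in \cite{DGG}.
\end{remark}

\begin{remark}
Normal displacements do cause a loss. Let $\xi$ be a unit vector with $\xi\cdot\nabla_gu\not\equiv0$, and suppose that $d_j=h^2\sin(\omega\,\xi\cdot z_j/h)$ with a small fixed $\omega>0$. Since $z_j-z_i=y_j+\Oh(h^2)$, Taylor expansion gives
\[
\gamma_i=\omega h\bigl[\cos(\omega\,\xi\cdot z_i/h)\,Q_i\xi+\Oh(\omega+h)\bigr].
\]
Comparing the sum with an integral and applying the Riemann--Lebesgue lemma, we find
\[
(\omega h)^{-2}\sum_im_i(\nabla_gu(z_i)\cdot\gamma_i)^2=\tfrac12\norm{\xi\cdot\nabla_gu}_0^2+\Oh(\omega)+o(1).
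\]
So the unmodified PPPR has exactly first order on these meshes whenever $\mu_h=o(h)$.
\end{remark}

\section{Optimality of the Rate}\label{sec:lower}
By a \emph{recovery method} on a given mesh we mean any map $f_h\mapsto\mathcal R(f_h)\in\V^3$. It may be nonlinear and nonlocal, and it may depend on $\delta$ and $k$. Since $u_h$ is determined by $f_h$ and the mesh, all the methods above are of this form.

\begin{theorem}\label{thm:lower}
Let Assumption \ref{ass} hold. Suppose that $|d_i|\le\delta/2$ for all $i$ and that $\M_h$ has $\Oh(h^{-2})$ vertices. For every recovery method $\mathcal R$ there are a surface $\M'$ and a solution $u'\ne0$ of \eqref{eq:pde} on $\M'$ such that
\begin{equation}\label{eq:lower}
\norm{T_h'\nabla_{g'}u'-\mathcal R(f_h')}_{0,\M_h}\gtrsim\bigl(h^2+\delta^{1-1/k}\bigr)\norm{u'}_{3,\M'} .
\end{equation}
Here primes refer to $\M'$. The surface $\M'$ lies in any prescribed $C^k$ neighborhood of $\M$, on which the constant and $c_0$ may depend. The mesh satisfies the conditions of Assumption \ref{ass} relative to $\M'$, with the bounds $\delta$ and $\theta+\Oh(h^2+\delta^{1-1/k})$.
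\end{theorem}
\begin{proof}
\emph{The term $h^2$.} Take $\M'=\M$. In a fixed chart, place $3\dim\V+1$ translates of a scaled smooth bump, with disjoint supports of radius $\simeq h$. Every linear combination $u'$ of these bumps satisfies $\norm{u'}_3\lesssim h^{-2}\norm{\nabla_gu'}_0$, also after its mean is subtracted. By a dimension count, some nontrivial combination has $T_h\nabla_gu'$ orthogonal to $\V^3$. The error is then at least $\norm{T_h\nabla_gu'}_0\gtrsim h^2\norm{u'}_3$. It remains to treat the case $\delta^{1-1/k}\ge C_2h^2$, where $C_2$ is a large constant.

\emph{A second surface.} Fix a graph chart $\mathbf r(y)=z+y+s(y)\phi$ of $\M$ with $|\nabla s|\le1$. Let $\xi$ be a unit vector in $\phi^\perp$, and let $\chi\not\equiv0$ be a smooth function with compact support in the chart and $|\chi|\le1$. Define $\M'$ by replacing $s$ with
\[
s'(y)=s(y)+c_1\delta\,\chi(y)\sin(\delta^{-1/k}\xi\cdot y),
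\]
where $0<c_1\le1/2$ is small and fixed. Then $\norm{s'-s}_{C^k}\lesssim c_1$, and all vertices are within $\delta$ of $\M'$. The normals at corresponding points differ by $\Oh(\delta^{1-1/k})$. Since $\n'$ is uniformly Lipschitz, $|\n'-\n|\lesssim h^2+\delta^{1-1/k}$ on $\M_h$. The mesh is thus locally a graph of small slope over the tangent planes of $\M'$. Each short normal segment of $\M'$ meets it exactly once, so $\Pi':\M_h\to\M'$ is a uniformly bi-Lipschitz bijection.

\emph{Two problems with the same data.} Fix $u\in C^3(\M)$ with mean zero and $\nabla(u\circ\mathbf r)=\xi$ on the support of $\chi$. Let $f=-\Delta_gu$. Define $f'$ on $\M'$ as $(T_h')^{-1}T_hf$ minus its mean, and let $u'$ be the corresponding solution. Bi-Lipschitz maps preserve $H^1$, so $\norm{u'}_{3,\M'}\simeq\norm{f'}_{1,\M'}\simeq1$. By construction $f_h'=f_h$. Hence the method returns the same field $\mathbf v$ for both problems.

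Since $\n'\cdot T_h'\nabla_{g'}u'=0$ on $\M_h$,
\begin{equation}\label{eq:two}
\norm{T_h\nabla_gu-\mathbf v}_0+\norm{T_h'\nabla_{g'}u'-\mathbf v}_0\ge\norm{\n'\cdot T_h\nabla_gu}_0 .
\end{equation}
Let $x\in\M_h$ with $\Pi(x)=\mathbf r(y)$ and $y$ in the support of $\chi$. Put $b=\nabla s(y)$ and $b'=\nabla s'(y)$. Up to sign, $\n'(x)=(\phi-b')/|\phi-b'|+\Oh(\delta+h^2)$. Moreover $T_h\nabla_gu(x)=F(\xi,b)$ is orthogonal to $\phi-b$, so
\[
F(\xi,b)\cdot(\phi-b')=F(\xi,b)\cdot(b-b')=-c_1\delta^{1-1/k}\chi(y)\cos(\delta^{-1/k}\xi\cdot y)\,F(\xi,b)\cdot\xi+\Oh(\delta).
\]
We have $F(\xi,b)\cdot\xi\ge1/2$, and $\int\chi^2\cos^2(\delta^{-1/k}\xi\cdot y)\,dy\gtrsim1$ for small $\delta$. Thus the right-hand side of \eqref{eq:two} is at least $c\delta^{1-1/k}-C(\delta+h^2)$. This is $\gtrsim\delta^{1-1/k}$ if $C_2$ is large and $c_0$ is small. One of the two problems therefore satisfies \eqref{eq:lower}.
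\end{proof}

The argument for $\delta^{1-1/k}$ does not use that $\mathbf v$ is piecewise linear. That term cannot be reduced by any numerical method based on the same mesh and load.

\section{Recovery-Based A Posteriori Error Estimator}\label{sec:est}
The normal error is larger than the tangential one, so we project the recovered gradient onto the triangles before using it. For $\mathbf v=\G$ or $\mathbf v=G_hu_h$, define the computable quantities
\[
\eta_{h,\tau}=\norm{\Ph\mathbf v-\gh u_h}_{0,\tau},\qquad\eta_h=\Bigl(\sum_\tau\eta_{h,\tau}^2\Bigr)^{1/2}.
\]

\begin{corollary}
Let $\delta\lesssim h^2$ and $\theta\lesssim h$, and assume $\norm{\gh(T_hu-u_h)}_0\ge C(u)h$ with $C(u)>0$. Then
\[
\Bigl|\frac{\eta_h}{\norm{\gh(T_hu-u_h)}_0}-1\Bigr|=\Oh(h)
\]
for $\mathbf v=\G$. For the unmodified PPPR, under the hypotheses of Theorem \ref{thm:pppr} and on $\Oh(h^{2\sigma})$ irregular meshes, the same quantity is $\Oh(h^{\min\{1,\sigma\}})$.
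\end{corollary}
\begin{proof}
The numerator and the denominator differ by at most $\norm{\Ph\mathbf v-\gh T_hu}_0$. Apply \eqref{eq:main2} or \eqref{eq:pppr}.
\end{proof}

\section{Conclusion}
For vertices within $\delta$ of a $C^k$ surface, the optimal error of gradient recovery is of order $h^2+\delta^{1-1/k}$, whatever the structure of the mesh. Deviations of order $h^2$ limit the accuracy of the normal component only. The tangential component remains superconvergent, also for the unmodified PPPR on mildly structured meshes.

Algorithm \ref{alg:2} requires a bound for $\delta$ and a sufficiently large constant $L$, which we have not quantified, and we report no numerical experiments. The estimates are in $L^2$ and use the largest mesh size. Maximum norm estimates, local rates on adaptive meshes and the dependence on curvature raised in \cite{DG} are not treated here.

\begin{thebibliography}{99}
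\small
\bibitem{AL} E.~Aamari and C.~Levrard, \emph{Nonasymptotic rates for manifold, tangent space and curvature estimation}, Ann. Statist., 47 (2019), pp.~177--204.
\bibitem{BA} I.~Babu\v ska and A.~K. Aziz, \emph{On the angle condition in the finite element method}, SIAM J. Numer. Anal., 13 (1976), pp.~214--226.
\bibitem{BX1} R.~E. Bank and J.~Xu, \emph{Asymptotically exact a posteriori error estimators, Part I: Grids with superconvergence}, SIAM J. Numer. Anal., 41 (2003), pp.~2294--2312.
\bibitem{BX2} R.~E. Bank and J.~Xu, \emph{Asymptotically exact a posteriori error estimators, Part II: General unstructured grids}, SIAM J. Numer. Anal., 41 (2003), pp.~2313--2332.
\bibitem{BS} S.~C. Brenner and L.~R. Scott, \emph{The Mathematical Theory of Finite Element Methods}, 3rd ed., Springer, 2008.
\bibitem{CP} F.~Cazals and M.~Pouget, \emph{Estimating differential quantities using polynomial fitting of osculating jets}, Comput. Aided Geom. Design, 22 (2005), pp.~121--146.
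\bibitem{DG} G.~Dong and H.~Guo, \emph{Parametric polynomial preserving recovery on manifolds}, SIAM J. Sci. Comput., 42 (2020), pp.~A1885--A1912; arXiv:1703.06509.
\bibitem{DGG} G.~Dong, H.~Guo, and T.~Guo, \emph{Superconvergence of differential structure for finite element methods on perturbed surface meshes}, arXiv:1910.14093.
\bibitem{Dziuk} G.~Dziuk, \emph{Finite elements for the Beltrami operator on arbitrary surfaces}, in Partial Differential Equations and Calculus of Variations, Lecture Notes in Math. 1357, Springer, 1988, pp.~142--155.
\bibitem{FHM} R.~Frank, J.~Hertling, and J.~P. Monnet, \emph{The application of iterated defect correction to variational methods for elliptic boundary value problems}, Computing, 30 (1983), pp.~121--135.
\bibitem{GYS} J.~Gao, Y.~Yang, and T.~M. Shih, \emph{The defect iteration of the finite element for elliptic boundary value problems and Petrov--Galerkin approximation}, J. Comput. Math., 16 (1998), pp.~152--164.
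\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HP} H.~Hardering and S.~Praetorius, \emph{Tangential errors of tensor surface finite elements}, arXiv:2106.01000.
\bibitem{HPW} K.~Hildebrandt, K.~Polthier, and M.~Wardetzky, \emph{On the convergence of metric and geometric properties of polyhedral surfaces}, Geom. Dedicata, 123 (2006), pp.~89--112.
\bibitem{HSWW} W.~Hoffmann, A.~H. Schatz, L.~B. Wahlbin, and G.~Wittum, \emph{Asymptotically exact a posteriori estimators for the pointwise gradient error on each element in irregular meshes. Part 1}, Math. Comp., 70 (2001), pp.~897--909.
\bibitem{LSZ} Y.~Li, H.~Shui, and L.~Zikatanov, \emph{Improving accuracy of finite element solutions by smoothing}, arXiv:2605.04786.
\bibitem{NZ} A.~Naga and Z.~Zhang, \emph{A posteriori error estimates based on the polynomial preserving recovery}, SIAM J. Numer. Anal., 42 (2004), pp.~1780--1800.
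\bibitem{ORX} M.~A. Olshanskii, A.~Reusken, and X.~Xu, \emph{On surface meshes induced by level set functions}, Comput. Vis. Sci., 15 (2012), pp.~53--60.
\bibitem{Wang} J.~Wang, \emph{A superconvergence analysis for finite element solutions by the least-squares surface fitting on irregular meshes for smooth problems}, J. Math. Study, 33 (2000), pp.~229--243.
\bibitem{WCH} H.~Wei, L.~Chen, and Y.~Huang, \emph{Superconvergence and gradient recovery of linear finite elements for the Laplace--Beltrami operator on general surfaces}, SIAM J. Numer. Anal., 48 (2010), pp.~1920--1943.
\bibitem{ZN} Z.~Zhang and A.~Naga, \emph{A new finite element gradient recovery method: superconvergence property}, SIAM J. Sci. Comput., 26 (2005), pp.~1192--1213.
\bibitem{ZZ} O.~C. Zienkiewicz and J.~Z. Zhu, \emph{The superconvergent patch recovery and a posteriori error estimates. Part 1: The recovery technique}, Internat. J. Numer. Methods Engrg., 33 (1992), pp.~1331--1364.
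\end{thebibliography}

\end{document}
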